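\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\A{\mathbb A}
\def\E{\mathbb E}
\def\Zp{\mathbb Z_{(p)}}
\def\L{\mathrm L}
\def\HH{\mathrm H}
\def\MU{\mathrm{MU}}
\def\BP{\mathrm{BP}}
\def\MGL{\mathrm{MGL}}
\def\MS{\mathrm{MS}}
\def\SH{\mathrm{SH}}
\def\Sp{\mathrm{Sp}}
\def\Ab{\mathrm{Ab}}
\def\Fun{\mathrm{Fun}}
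\def\Map{\mathrm{Map}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Be{\mathrm{Be}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{Landweber exact spectra need not be modules over complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, at every prime, an even Landweber exact ring spectrum that is not the underlying spectrum of any $\MU$-module. At every finite positive height, we also find a Landweber exact algebra of finite type that is not the homotopy of an $\MU$-module. This settles in the negative the realization problem left open by a gap in a theorem of May. The obstruction is a cube of free abelian groups over which the first $k$-invariant of $\BP$ cannot be made coherent. A construction of Corner allows us to place this cube in a single spectrum for all orientations at once. As an application, we show that motivic Landweber spectra need not be modules over algebraic cobordism, with or without $\A^1$-invariance.
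\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\L=\pi_*\MU$ be the Lazard ring. Landweber's theorem \cite{Lan} attaches a spectrum $E_M$, with $(E_M)_*(-)=\MU_*(-)\otimes_\L M$, to every evenly graded $\L$-module $M$ that is flat over the moduli stack of formal groups. The spectrum $E_M$ is an $\MU$-module up to homotopy. We show that in general it is no more than that:

\begin{theorem}\label{thm:intro}
Let $p$ be a prime.
\begin{enumerate}
\item \textnormal{(No module structure, Theorem~\ref{thm:main})} There is a countable Landweber exact commutative $\BP_*$-algebra $R$ such that the homotopy commutative ring spectrum $E_R$ is not the underlying spectrum of any $\MU$-module.
\item \textnormal{(Algebras of finite type, Theorem~\ref{thm:finite})} For every $n\geq 1$, there is a Landweber exact commutative $\L$-algebra, finite free over $\Zp[v_1,\dotsc,v_{n-1},v_n^{\pm1}]$, that is not isomorphic as an $\L$-module to the homotopy of any $\MU$-module. There is also such an algebra that is finite free over $\Z[b^{\pm1}]$, where $\lvert b\rvert=2$.
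\end{enumerate}
\end{theorem}

The familiar Landweber exact theories are $\MU$-modules because they are localizations of quotients of $\MU$ by regular sequences; see \cite[Chapter V]{EKMM} and \cite{Str}. In \cite{May}, May asserted that every Landweber exact module is the homotopy of an $\MU$-module. Naumann, Spitzweck, and {\O}stv{\ae}r stated the motivic analogue \cite[Proposition 8.9]{NSO}, on which Spitzweck based his computation of the slices of motivic Landweber spectra \cite{Spi}. Annala, Hoyois, and Iwasa then observed that both proofs use a comodule structure that does not exist \cite[last remark of Section 8]{AHI}. This left the statements themselves undecided.

Theorem~\ref{thm:intro}(ii) shows that May's statement is false. Theorem~\ref{thm:intro}(i) shows that it cannot be rescued by changing the orientation, nor even by allowing an arbitrary new action of $\L$ on the homotopy groups. It follows that $E_R$ is not a module over any even $\E_2$-ring, although it is a retract of the $\MU$-module $\MU\otimes E_R$ (Corollary~\ref{cor:even}).

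In \textbf{Part 1}, we set up the obstruction. General obstruction theories for realizing modules are due to Benson, Krause, and Schwede \cite{BKS} and to Sagave \cite{Sag}; we only need one elementary necessary condition, which we derive directly. The example violating it adapts the idea behind Carlsson's solution of Steenrod's problem \cite{Car}: one builds lattices from a cohomology class on which a Steenrod operation acts nontrivially. The proof of Theorem~\ref{thm:intro} has four steps:
\begin{itemize}
\item There is a cube $V$ of lattices over which the first $k$-invariant of $\BP$ does not lift to a natural transformation of diagrams of spectra (Theorem~\ref{thm:cube}).
\item The cube $V$ cannot occur in the homotopy of an $\MU$-module (Theorem~\ref{thm:obstruction}). On a module of height $n$, however, Landweber's criterion imposes no condition on $v_{n+1},v_{n+2},\dotsc$, and we let these elements act along the edges of $V$. This gives (ii).
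\item Without changing its reduction modulo $p$, a suitable $\BP_*$-module can be enlarged so that all additive maps between its graded pieces are multiplications (Proposition~\ref{prop:corner}). This is a graded form of a construction of Corner \cite{Cor}.
\item Applying the previous step to a sum of twists of $V$, we get an algebra in which $V$ occurs for every action of $\L$ that an $\MU$-module structure could induce. This gives (i).
\end{itemize}

\begin{remark}
The algebra $R$ in Theorem~\ref{thm:intro}(i) is not noetherian. We do not know whether there is a noetherian one with the same property.
\end{remark}

The counterexamples are constructed in \textbf{Part 2}. There we also consider the motivic spectrum $\Phi(M)$ associated with $M$ in \cite{AHI}, which belongs to the $\infty$-category $\MS_S$ of non-$\A^1$-invariant motivic spectra, and its predecessor in $\SH(S)$ from \cite{NSO}.

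\begin{theorem}[Motivic Landweber spectra, Theorem~\ref{thm:motivic}]
Let $R$ be the algebra of Theorem~\ref{thm:intro}(i), and let $S$ be a qcqs derived scheme with a complex point, for example $\Spec\Z$. Then $\Phi(R)\in\MS_S$ admits no $\MGL$-module structure. If $S$ is a noetherian scheme of finite dimension, the same holds for the Landweber spectrum of $R$ in $\SH(S)$.
\end{theorem}

\subsection*{Conventions and notation}
An \emph{$\MU$-module} is a module over the $\E_\infty$-ring $\MU$ in the $\infty$-category $\Sp$ of spectra. Our arguments apply to any $\E_\infty$-structure refining the usual homotopy ring structure of $\MU$. Modules over graded rings are graded, and an $\L$-module is \emph{realizable} if it is isomorphic to the homotopy of an $\MU$-module.

We fix a prime $p$ and set $q=2p-2$. Quillen's idempotent gives maps of homotopy rings $\BP\to\MU_{(p)}\to\BP$ whose composite is the identity. We use the first to regard $\BP_*=\Zp[v_1,v_2,\dotsc]$ as a subring of $\L_{(p)}$, and the second to regard $\BP_*$-modules as $\L$-modules. We write $I_n=(p,v_1,\dotsc,v_{n-1})$ and $\Gamma=\MU_*\MU$. The two units of the Hopf algebroid $(\L_{(p)},\Gamma_{(p)})$ satisfy
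\begin{equation}\label{eqn:invariant}
\eta_R(v_n)\equiv\eta_L(v_n)\pmod{I_n};
\end{equation}
see \cite[Chapter 4]{Rav}. An evenly graded $\L$-module is \emph{Landweber exact} if, for each prime, every term of the corresponding sequence $p,v_1,v_2,\dotsc$ acts injectively modulo the preceding terms. For the spectra $E_M$ and their homotopy ring structures, see \cite[Section 2]{HS}.

A \emph{lattice} is a finitely generated free abelian group. We denote by $\Box^m$ the poset of subsets of $\{1,\dotsc,m\}$, and by $\HH A$ the Eilenberg--Mac Lane spectrum of $A$.

\part{An obstruction to realizability}

\section{Background on the first $k$-invariant}

The spectrum $\tau_{\leq q}\BP$ has two nonzero homotopy groups, generated by $1$ and $v_1$. Its $k$-invariant is therefore a map $k_{\BP}\colon\HH\Zp\to\Sigma^{q+1}\HH\Zp$. We let $\theta$ be the composite
\[
\theta\colon\HH\Z\to\HH\Zp\xrightarrow{k_{\BP}}\Sigma^{q+1}\HH\Zp\to\Sigma^{q+1}\HH\F_p.
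\]
The following classical fact is all that we use about this operation.

\begin{lemma}\label{lem:theta}
The map $\theta$ is not null.
\end{lemma}

\begin{proof}
With $\F_p$-coefficients, there is an exact sequence
\[
H^{q+1}(\Sigma^{q+1}\HH\Zp)\to H^{q+1}(\HH\Zp)\to H^{q+1}(\tau_{\leq q}\BP),
\]
and the image of the first map is spanned by $\theta$. The last group injects into $H^{q+1}(\BP)$, which vanishes because $q+1$ is odd. The middle group is nonzero, since it contains $\beta P^1$ (or $\mathrm{Sq}^3$ if $p=2$).
\end{proof}

For a lattice $A$, there is a unique homotopy class
\[
\theta_A\colon\HH A\to\Sigma^{q+1}\HH(A/p)
\]
such that $\theta_A\circ\HH(y)=\Sigma^{q+1}\HH(\bar y)\circ\theta$ for every $y\in A$. Here $y$ is viewed as a map $\Z\to A$, and $\bar y\colon\F_p\to A/p$ is its reduction. Indeed, both sides are additive in $y$, so it is enough to impose the condition on a basis. The classes $\theta_A$ are natural in the homotopy category.

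\begin{definition}\label{def:coherent}
Let $P$ be a finite poset. A diagram of lattices $V\colon P\to\Ab$ is \emph{coherent} if there is a morphism
\[
\kappa\colon\HH V\to\Sigma^{q+1}\HH(V/p)
\]
in the $\infty$-category $\Fun(P,\Sp)$ whose component at each $\sigma\in P$ is homotopic to $\theta_{V_\sigma}$.
\end{definition}

The restriction of a coherent diagram along a map of posets is again coherent.

\section{An incoherent cube}

\begin{construction}[The diagram of a cohomology class]\label{ctr:diagram}
By Lemma~\ref{lem:theta}, there is an integer $\ell>q+2$ such that the stable operation $\theta$ is nonzero on the fundamental class of $K(\Z,\ell)$. This space has a CW model with finite skeleta, and restriction to the $(\ell+q+1)$-skeleton is injective on cohomology in degree $\ell+q+1$. We thus obtain a finite $(q+1)$-connected simplicial complex $B$ and a class
\[
z\in H^\ell(B;\Z)\quad\text{with}\quad\theta(z)\neq0.
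\]

Let $P$ be the poset of simplices of $B$, so that $\lvert P\rvert\simeq B$. For $A\in\Fun(P,\Ab)$, we write
\[
H^i(P;A)=\pi_{-i}\lim_P\HH A=\Ext^i_{\Fun(P,\Ab)}(\Z,A).
\]
For constant $A$, this is the cohomology of $B$. The finitely generated projective objects of $\Fun(P,\Ab)$ are diagrams of lattices, and so are their subobjects. Truncating a finitely generated projective resolution of the constant diagram $\Z$ and pushing out along a cocycle for $z$, we get short exact sequences of diagrams of lattices
\begin{equation}\label{eqn:yoneda}
0\to Z_{j+1}\to F_j\to Z_j\to0\qquad(0\leq j<\ell),
\end{equation}
where $Z_0=Z_\ell=\Z$. The composite $\delta\colon H^0(P;Z_0)\to H^\ell(P;Z_\ell)$ of the connecting maps sends $1$ to $\pm z$.

Regard each sequence \eqref{eqn:yoneda} as a commutative square with vertices $Z_{j+1}$, $F_j$, $0$, and $Z_j$. Let $Q$ be the poset obtained from $\ell$ copies of $\Box^2$ by identifying the final vertex of each copy with the initial vertex of the next. Placing the squares for $j=\ell-1,\dotsc,0$ on these copies defines a diagram of lattices
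\[
U\colon P\times Q\to\Ab.
\]
\end{construction}

\begin{proposition}\label{prop:incoherent}
The diagram $U$ is not coherent.
\end{proposition}

\begin{proof}
Suppose that $\kappa$ is as in Definition~\ref{def:coherent}, and let $\kappa_j$ be its restriction to $Z_j$. After taking limits over $P$, it induces maps
\[
\kappa_j\colon H^i(P;Z_j)\to H^{i+q+1}(P;Z_j/p).
\]
The sequences \eqref{eqn:yoneda} are objectwise split, so they remain exact modulo $p$. The restriction of $\kappa$ to each square of $Q$ is therefore a morphism of fiber sequences in $\Fun(P,\Sp)$, and the maps $\kappa_j$ commute up to sign with the connecting maps. If $\bar\delta$ is the composite of the connecting maps modulo $p$, this gives
\[
\kappa_\ell(z)=\pm\bar\delta(\kappa_0(1)).
\]
The right-hand side is zero, since $\kappa_0(1)$ lies in $H^{q+1}(B;\F_p)=0$.

On the other hand, $\kappa_\ell$ is a morphism between constant diagrams, that is, a map
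\[
\lvert P\rvert\to\Map(\HH\Z,\Sigma^{q+1}\HH\F_p).
\]
The target has no homotopy above degree $q+1$, and the source is $(q+1)$-connected. Hence this map is homotopic to a constant map, whose value is $\theta$ by assumption. It follows that $\kappa_\ell(z)=\theta(z)\neq0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:cube}
For some $m\geq1$, there is a diagram of lattices $V\colon\Box^m\to\Ab$ that is not coherent.
\end{theorem}

\begin{proof}
Let $m$ be the cardinality of $P\times Q$. Sending $x$ to $\{x'\mid x'\leq x\}$ defines a fully faithful functor $P\times Q\to\Box^m$. Let $V$ be the right Kan extension of $U$ along it, formed in abelian groups. Each $V_\sigma$ is a subgroup of a finite product of lattices, hence a lattice. The restriction of $V$ to $P\times Q$ is $U$, so $V$ is not coherent by Proposition~\ref{prop:incoherent}.
\end{proof}

We fix such a cube $V$ from now on.

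\section{Cubes in $\MU$-modules}

Let $a=(a_1,\dotsc,a_m)$ be a sequence of homogeneous elements of $\L_{(p)}$ whose degrees $d_i$ are divisible by $q$. For $\sigma\in\Box^m$, put $d(\sigma)=\sum_{i\in\sigma}d_i$. An $\L_{(p)}$-module $M$ and an integer $e$ determine a cube of abelian groups
\[
M^{a,e}\colon\Box^m\to\Ab,\quad\sigma\mapsto M_{d(\sigma)+e},
\]
in which the edge $\sigma\to\sigma\sqcup\{i\}$ is multiplication by $a_i$.

\begin{definition}\label{def:occurs}
We say that $V$ \emph{occurs in $M$ along $a$} if the reduction map $V\to V/p$ factors as a composite of maps of cubes
\[
V\xrightarrow{\iota}M^{a,0}\xrightarrow{v_1}M^{a,q}\xrightarrow{r}V/p.
\]
\end{definition}

\begin{theorem}[Obstruction to realizability]\label{thm:obstruction}
Let $M$ be an $\L_{(p)}$-module concentrated in degrees divisible by $q$. If $V$ occurs in $M$ along $a$, then $M$ is not realizable.
\end{theorem}

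\begin{proof}
Suppose that $M=\pi_*X$ for an $\MU$-module $X$. Then $X$ is $p$-local, hence a module over $\MU_{(p)}$. Form the tensor product over $\MU_{(p)}$ of $X$ with the $m$ arrows $a_i\colon\MU_{(p)}\to\Sigma^{-d_i}\MU_{(p)}$. This is a cube of modules
\[
\sigma\mapsto X_\sigma=\Sigma^{-d(\sigma)}X
\]
with $\pi_eX_\bullet=M^{a,e}$. There is no homotopy strictly between degrees $0$ and $q$, so Postnikov truncation gives a fiber sequence
\[
\tau_{\geq0}\tau_{\leq q}X_\bullet\to\HH M^{a,0}\xrightarrow{k}\Sigma^{q+1}\HH M^{a,q}
\]
in $\Fun(\Box^m,\Sp)$. Consider the morphism of cubes of spectra
\[
\kappa=\Sigma^{q+1}\HH(r)\circ k\circ\HH(\iota)\colon\HH V\to\Sigma^{q+1}\HH(V/p).
\]

Let us compute its components. For $y\in V_\sigma$, the class $\iota(y)\in\pi_0X_\sigma$ defines a module map $\MU_{(p)}\to X_\sigma$. Its restriction $\BP\to X_\sigma$ sends $1$ to $\iota(y)$ and $v_1$ to $v_1\iota(y)$. The naturality of $k$-invariants gives
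\[
k_\sigma\circ\HH(\iota(y))=\Sigma^{q+1}\HH(v_1\iota(y))\circ k_{\BP}
\]
as maps out of $\HH\Zp$. Since $r(v_1\iota(y))=\bar y$, we deduce that $\kappa_\sigma\circ\HH(y)=\Sigma^{q+1}\HH(\bar y)\circ\theta$. Thus $\kappa_\sigma=\theta_{V_\sigma}$ for every $\sigma$, which contradicts Theorem~\ref{thm:cube}.
\end{proof}

\begin{construction}[The module of a cube]\label{ctr:module}
Let $T=\Z[x_1,\dotsc,x_m]/(x_1^2,\dotsc,x_m^2)$, where $\lvert x_i\rvert=d_i$. We make
\[
V^\oplus=\bigoplus_{\sigma\in\Box^m}V_\sigma
\]
into a graded $T$-module as follows. The summand $V_\sigma$ has degree $d(\sigma)$. The element $x_i$ acts on it by the edge $V_\sigma\to V_{\sigma\sqcup\{i\}}$ if $i\notin\sigma$, and by zero otherwise.
\end{construction}

\begin{lemma}\label{lem:occurs}
Let $F$ be an evenly graded commutative $\Zp$-algebra, and let $\L_{(p)}\to F\otimes T$ be a graded ring map. Suppose that it sends each $a_i$ to $x_i$, and $v_1$ to an element $w\in F$ not divisible by $p$. Then $V$ occurs in $F\otimes V^\oplus$ along $a$.
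\end{lemma}

\begin{proof}
Choose an additive map $\lambda\colon F_q\to\F_p$ with $\lambda(w)=1$. Set $\iota_\sigma(y)=1\otimes y$. Let $r_\sigma$ be the projection of $(F\otimes V^\oplus)_{d(\sigma)+q}$ onto its summand $F_q\otimes V_\sigma$, followed by $\lambda\otimes\id$. Clearly $\iota$ is a map of cubes. So is $r$: for $i\notin\sigma$, the only summand $F\otimes V_\tau$ whose image under $x_i$ can have a nonzero component in $F\otimes V_{\sigma\sqcup\{i\}}$ is the one with $\tau=\sigma$. Finally, $r_\sigma(w\otimes y)=\bar y$.
\end{proof}

\part{Counterexamples}

\section{Algebras of finite type}

Let $T\oplus V^\oplus$ be the trivial square-zero extension of $T$ by $V^\oplus$. It is a commutative graded ring, finite free over $\Z$.

\begin{theorem}\label{thm:finite}
Let $F$ be either $\Zp[v_1,\dotsc,v_{n-1},v_n^{\pm1}]$ for some $n\geq1$, or $\Z[b^{\pm1}]$ with $\lvert b\rvert=2$. Then there is a Landweber exact commutative $\L$-algebra that is finite free over $F$ and is not realizable as an $\L$-module.
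\end{theorem}

\begin{proof}
In the first case, let $a_i=v_{n+i}$ and $R=F\otimes(T\oplus V^\oplus)$. Define $\BP_*\to F\otimes T\subset R$ by sending $v_j$ to $v_j$ for $j\leq n$, sending $v_{n+i}$ to $x_i$ for $1\leq i\leq m$, and sending the other generators to zero. As $R$ is free over $F$, the sequence $p,v_1,\dotsc,v_n$ is regular on $R$ with zero quotient. Hence $R$ is Landweber exact. It has $F\otimes V^\oplus$ as a direct summand over $\L$, so it is not realizable by Lemma~\ref{lem:occurs} and Theorem~\ref{thm:obstruction}.

In the second case, take $p=2$. The map $\L\to\Z[b]$ classifying the formal group law $x+y-bxy$ is an isomorphism in degree $2$. We can therefore write $\L=\Z[b,a_1,a_2,\dotsc]$, where the homogeneous generators $a_i$ lie in its kernel. Let again $R=F\otimes(T\oplus V^\oplus)$. Define $\L\to F\otimes T$ by $b\mapsto b$, by $a_i\mapsto x_i$ for $i\leq m$, and by $a_i\mapsto0$ for $i>m$. The ring $R$ is torsion-free, and its formal group law is multiplicative modulo nilpotents. For every prime $p'$, the corresponding element $v_1$ is thus a unit in $R/p'$, so $R$ is Landweber exact. At the prime $2$, the element $v_1$ is a unit multiple of $b$. As above, $R_{(2)}$ is not realizable, and hence neither is $R$.
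\end{proof}

\section{Additively rigid modules}

Theorem~\ref{thm:finite} concerns a prescribed action of $\L$. To rule out all actions, we need modules with few additive endomorphisms. The next proof follows Corner's method \cite{Cor}.

\begin{proposition}\label{prop:corner}
Let $N$ be a $\BP_*$-module concentrated in degrees divisible by $q$, such that each $N_d$ is a countable free $\Zp$-module. Suppose given, for each $d\in q\Z$, an element $u_d\in N_d$ that freely generates a direct summand of $N$ over $\BP_*$. Then there is a countable torsion-free $\BP_*$-module $M\supset N$, concentrated in degrees divisible by $q$, such that:
\begin{enumerate}
\item the map $N/p\to M/p$ is an isomorphism;
\item the action map $\BP_{e-d}\to\Hom_\Z(M_d,M_e)$ is bijective for all $d,e\in q\Z$;
\item $\Hom_\Z(M_d,\Zp)=0$ for all $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\Lambda=\Q$, $\Z_p$, or $\Q_p$, write $N_\Lambda=N\otimes_{\Zp}\Lambda$. Since $N$ is free over $\Zp$, we have $N_\Q\cap N_{\Z_p}=N$ inside $N_{\Q_p}$, and $\bigcap_jp^jN_{\Z_p}=0$.

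Let $y$ range over the countable set $\coprod_{d\in q\Z}N_d$. Choose $p$-adic integers $s_y$ and $t_y$ that are all algebraically independent over $\Q$, and set
\[
e_y=s_yu_{\lvert y\rvert}+t_yy,\qquad
M=N_{\Z_p}\cap\Bigl(N_\Q+\sum_y(\BP_*\otimes\Q)\,e_y\Bigr).
\]
This is a countable graded $\BP_*$-module containing $N$ and every $e_y$.

(i) The quotient $N_{\Z_p}/M$ is torsion-free, so $M/p\to N_{\Z_p}/p$ is injective. Its composite with $N/p\to M/p$ is an isomorphism, so both maps are isomorphisms.

(ii) Injectivity is seen by evaluating at $u_d$. Let $f\colon M_d\to M_e$ be additive, hence $\Zp$-linear. Let $\tilde f\colon(N_{\Z_p})_d\to(N_{\Z_p})_e$ be the $\Z_p$-linear extension of $f|_{N_d}$. By (i), we have $M_d=N_d+p^jM_d$ for every $j$. The map $f-\tilde f$ on $M_d$ therefore takes values in $\bigcap_jp^jN_{\Z_p}=0$. In particular, for $y\in N_d$,
\begin{equation}\label{eqn:corner}
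f(e_y)=s_yf(u_d)+t_yf(y).
\end{equation}
Fix $y$, and write
\[
f(u_d)=h+\sum_xa_xe_x,\qquad f(y)=h'+\sum_xb_xe_x,\qquad f(e_y)=h''+\sum_xc_xe_x,
\]
with $h,h',h''\in N_\Q$ and homogeneous coefficients $a_x,b_x,c_x\in\BP_*\otimes\Q$, almost all zero. Then \eqref{eqn:corner} is an identity of polynomials in the independent elements $s_x,t_x$, with coefficients in $N_\Q$.

The coefficient of $s_ys_x$ gives $a_xu_{\lvert x\rvert}=0$, so all the $a_x$ vanish. The coefficient of $t_ys_x$ then gives $b_xu_{\lvert x\rvert}=0$, so all the $b_x$ vanish. The coefficients of $s_y$ and $t_y$ now give
\[
f(u_d)=h=c_yu_d,\qquad f(y)=h'=c_yy.
\]
The first equation shows that $c=c_y$ is independent of $y$. It also shows that $cu_d\in N_\Q\cap N_{\Z_p}=N$, so that $c\in\BP_{e-d}$. By the second equation, $f$ is multiplication by $c$ on $N_d$. Since $f=\tilde f$ on $M_d$, the same holds on $M_d$.

(iii) Given $g\colon M_d\to\Zp$, the map $y\mapsto g(y)u_{d-q}$ lies in $\Hom_\Z(M_d,M_{d-q})=\BP_{-q}=0$.
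\end{proof}

\section{A spectrum with no module structure}

For an $\L$-module $M$, let $C(M)=\Gamma\otimes_\L M$ be the extended comodule, on which $\L$ acts through $\eta_L$. Its group of primitives is $1\otimes M\simeq M$. There are isomorphisms of comodules
\[
\MU_*E_M\simeq C(M)\quad\text{and}\quad\MU_*X\simeq C(\pi_*X)
\]
for every Landweber exact module $M$ and every $\MU$-module $X$. The first holds by the definition of $E_M$. The second holds because $\MU\otimes X\simeq(\MU\otimes\MU)\otimes_\MU X$ and $\Gamma$ is free over $\L$. The comodule $C(M)$ retains the following part of the action of $\L$ on $M$.

\begin{lemma}\label{lem:primitives}
Let $M$ and $M'$ be $\L$-modules such that $M$ is $p$-local and $C(M')\simeq C(M)$ as comodules. Then there is an isomorphism of graded abelian groups $g\colon M'\to M$ such that
\[
g(v_ny)\equiv v_ng(y)\pmod{I_nM}
\]
for all $n\geq1$ and $y\in M'$.
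\end{lemma}

\begin{proof}
Let $g$ be the induced isomorphism of primitives; in particular, $M'$ is $p$-local. By \eqref{eqn:invariant}, the element $1\otimes v_ny-v_n(1\otimes y)$ lies in $I_nC(M')$. Applying the given isomorphism and using \eqref{eqn:invariant} again, we find that $1\otimes(g(v_ny)-v_ng(y))$ lies in $I_nC(M)$. It remains to apply the $\L$-linear map $C(M)\to M$ induced by the counit of $\Gamma$.
\end{proof}

\begin{construction}\label{ctr:R}
Call a sequence $a=(a_1,\dotsc,a_m)$ in $\BP_*$ \emph{triangular} if $a_i$ is homogeneous of degree $d_i=\lvert v_{i+1}\rvert$ and
\[
a_i\in\Zp^\times v_{i+1}+\Zp[v_1,\dotsc,v_i].
\]
There are countably many such sequences, and for each of them
\[
\BP_*=\Zp[v_1,a_1,\dotsc,a_m,v_{m+2},v_{m+3},\dotsc].
\]
Let $W_a$ be the $\BP_*$-module $\Zp[v_1^{\pm1}]\otimes V^\oplus$ on which $v_1$ acts through the first factor, $a_i$ acts as $x_i$, and $v_j$ acts as zero for $j\geq m+2$. Set
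\[
N=\bigoplus_{d\in q\Z}\BP_*u_d\;\oplus\bigoplus_{a\text{ triangular}}\;\bigoplus_{j=1}^\infty W_a,\qquad\lvert u_d\rvert=d.
\]
This module satisfies the hypotheses of Proposition~\ref{prop:corner}; let $M\supset N$ be the resulting module. We define
\[
R=\BP_*\oplus M,
\]
the trivial square-zero extension of $\BP_*$ by $M$.
\end{construction}

The algebra $R$ is countable, torsion-free, and concentrated in degrees divisible by $q$. The $\BP_*$-module $R/p=\BP_*/p\oplus N/p$ is a sum of shifts of $\BP_*/p$ and of modules on which $v_1$ is invertible. Hence $R$ is Landweber exact.

\begin{theorem}\label{thm:main}
There is no $\MU$-module $X$ such that $\MU_*X\simeq C(R)$ as comodules. In particular, $E_R$ is not the underlying spectrum of an $\MU$-module.
\end{theorem}

\begin{proof}
Suppose that $X$ exists. We identify $\pi_*X$ with $R$ by Lemma~\ref{lem:primitives}, and we denote by $*$ the resulting second action of $\L_{(p)}$ on $R$. It satisfies
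\begin{equation}\label{eqn:congruence}
v_n*y\equiv v_ny\pmod{I_nR}.
\end{equation}
We will show that $V$ occurs in $(R,*)$ along $(v_2,\dotsc,v_{m+1})$, contradicting Theorem~\ref{thm:obstruction}.

We first determine the second action on $M$. By Proposition~\ref{prop:corner}(iii), there are no nonzero additive maps from $M_d$ to $\BP_*$, so $M$ is stable under $*$. By Proposition~\ref{prop:corner}(ii), there are elements $w_{n,d}\in\BP_*$ of degree $\lvert v_n\rvert$ such that
\[
v_n*y=w_{n,d}\,y\qquad(y\in M_d).
\]
For $n\geq1$, the module $R/I_nR=\BP_*/I_n\oplus N/I_nN$ has $(\BP_*/I_n)u_d$ as a direct summand. Taking $y=u_d$ in \eqref{eqn:congruence} thus gives $w_{n,d}\equiv v_n$ modulo $I_n$. For degree reasons, this means that
\begin{equation}\label{eqn:triangular}
w_{n,d}\in(1+p\Zp)v_n+\Zp[v_1,\dotsc,v_{n-1}].
\end{equation}
In particular, $w_{1,d}=c_dv_1$ for some $c_d\in1+p\Zp$.

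Next, we remove the dependence on $d$. Define $\mu_d\in1+p\Zp$ for $d\in q\Z$ by $\mu_0=1$ and $\mu_{d+q}=c_d\mu_d$. Let $\rho$ be the additive automorphism of $M$ given by multiplication by $\mu_d$ on $M_d$. Then
\[
v_n*\rho(y)=\rho(w'_{n,d}\,y)\quad(y\in M_d),\qquad\text{where}\quad w'_{n,d}=\mu_d\,\mu_{d+\lvert v_n\rvert}^{-1}\,w_{n,d}.
\]
By construction, $w'_{1,d}=v_1$. Since the operators $v_1*(-)$ and $v_n*(-)$ commute, evaluating on $\rho(u_d)$ gives $w'_{n,d+q}v_1=v_1w'_{n,d}$ in the domain $\BP_*$. Hence $w'_n=w'_{n,d}$ is independent of $d$. By \eqref{eqn:triangular}, the sequence
\[
a=(w'_2,\dotsc,w'_{m+1})
\]
is triangular. For $y\in M$ and $1\leq i\leq m$, we have shown that
\begin{equation}\label{eqn:on-M}
v_1*\rho(y)=\rho(v_1y),\qquad v_{i+1}*\rho(y)=\rho(a_iy),\qquad\rho(y)\equiv y\pmod{pM}.
\end{equation}

It remains to choose a copy of $W_a$ that does not interact with the summand $\BP_*\subset R$. The elements
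\[
v_{i+1}*y,\qquad1\leq i\leq m,\quad\sigma\in\Box^m,\quad y\in\BP_{d(\sigma)+q},
\]
span a finitely generated $\Zp$-module, whose image in $R/p=\BP_*/p\oplus N/p$ is finite. Since $N$ has infinitely many summands $W_a$, one of them, say $W$, is such that the projection
\[
\pi\colon R\to R/p\to W/p
\]
kills all these elements. The map $\pi$ is linear for the original action and vanishes on $\BP_*$. Together with \eqref{eqn:on-M}, this gives
\begin{equation}\label{eqn:on-R}
\pi(v_{i+1}*y)=a_i\pi(y)\qquad\text{for all }y\in R_{d(\sigma)+q}.
\end{equation}

By Lemma~\ref{lem:occurs}, the cube $V$ occurs in $W$ along $a$. Let $\iota$ and $r$ be the corresponding maps; the latter factors through $W/p$. Define
\[
\iota'_\sigma=\rho\circ\iota_\sigma\colon V_\sigma\to R_{d(\sigma)},\qquad r'_\sigma=r_\sigma\circ\pi\colon R_{d(\sigma)+q}\to V_\sigma/p.
\]
These are maps of cubes for the operators $v_{i+1}*(-)$, by \eqref{eqn:on-M} and \eqref{eqn:on-R} respectively. For $y\in V_\sigma$, we have
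\[
r'(v_1*\iota'(y))=r\pi\rho(v_1\iota(y))=r(v_1\iota(y))=\bar y.
\]
Thus $V$ occurs in $(R,*)$ along $(v_2,\dotsc,v_{m+1})$.
\end{proof}

\begin{corollary}\label{cor:even}
The spectrum $E_R$ is a retract of an $\MU$-module, but it admits no module structure over any $\E_2$-ring with homotopy concentrated in even degrees.
\end{corollary}

\begin{proof}
As a module over $\MU$ up to homotopy, $E_R$ is a retract of $\MU\otimes E_R$. Every even $\E_2$-ring receives an $\E_2$-map from $\MU$, by a theorem of Chadwick and Mandell \cite[Theorem 1.2]{CM}. A module over such a ring is therefore an $\MU$-module, and we conclude by Theorem~\ref{thm:main}.
\end{proof}

\section{Motivic Landweber spectra}

Let $S$ be a qcqs derived scheme. An object of $\MS_S$ is \emph{lisse} if it belongs to the subcategory generated under colimits by the dualizable objects. This subcategory is closed under tensor products. A morphism in it is an isomorphism as soon as it induces an isomorphism on $\pi_{**}(Z\otimes-)$ for every dualizable $Z$.

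We place $\L_{2n}$ in bidegree $(2n,n)$, and we use the following results from \cite[Theorem 1.9 and Sections 7--8]{AHI} and \cite[Proposition 7.9]{AHI2}:
\begin{itemize}
\item The unit of $\MS_S$ is compact, and $\MGL$ is lisse. The second statement is deduced in \cite{AHI} from Atiyah duality.
\item There is a natural isomorphism $\pi_{**}(Z\otimes\MGL\otimes\MGL)\simeq\pi_{**}(Z\otimes\MGL)\otimes_\L\Gamma$, compatible with the Hopf algebroid structure.
\item For every Landweber exact module $M$, there is a lisse motivic spectrum $\Phi(M)$ with a natural isomorphism $\pi_{**}(Z\otimes\Phi(M))\simeq\pi_{**}(Z\otimes\MGL)\otimes_\L M$ for $Z\in\MS_S$.
\end{itemize}

Suppose that $S$ has a complex point. Pullback to this point, $\A^1$-localization, and Betti realization \cite[Appendix A]{PPR} combine to a colimit-preserving symmetric monoidal functor
\[
\Be\colon\MS_S\to\Sp.
\]
It sends $\MGL$ to an $\E_\infty$-ring whose underlying oriented homotopy ring is $\MU$.

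\begin{proposition}\label{prop:betti}
For every countable Landweber exact module $M$, there is an isomorphism of comodules $\MU_*\Be(\Phi(M))\simeq C(M)$.
\end{proposition}

\begin{proof}
Let $Y=\MGL\otimes\Phi(M)$. The isomorphisms above give
\begin{equation}\label{eqn:homology}
\pi_{**}(Z\otimes Y)\simeq\pi_{**}(Z\otimes\MGL)\otimes_\L C(M).
\end{equation}
When $Z$ is the unit, we get in particular an $\L$-linear map $c\colon C(M)\to\pi_{2*,*}Y$. The isomorphism defining $\Phi(M)$ is natural for the module maps from shifts of $\MGL$ to $Z\otimes\MGL$. It follows that \eqref{eqn:homology} is the map induced by $c$ and the $\MGL$-module structure of $Y$. Naturality for the map $\id\otimes\eta\colon\MGL\to\MGL\otimes\MGL$ and for its counterpart $\eta\otimes\id$ shows that $c$ respects the coactions. Hence
\[
\Be\circ c\colon C(M)\to\pi_*\Be(Y)=\MU_*\Be(\Phi(M))
\]
is a map of comodules. We claim that it is bijective.

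The $\L$-module $C(M)$ is countable, and it is flat because $M$ is Landweber exact. By Lazard's theorem, it is the colimit of a sequence of finitely generated free modules $P_0\to P_1\to\dotsb$. Lift this sequence to a sequence $Y_0\to Y_1\to\dotsb$ of finite free $\MGL$-modules. The map $c$ gives module maps $Y_j\to Y$ that are compatible up to homotopy, hence a map
\[
\colim_jY_j\to Y.
\]
By \eqref{eqn:homology} and the compactness of the unit, this map induces an isomorphism on $\pi_{**}(Z\otimes-)$ for every $Z$. Both sides are lisse, so it is an isomorphism. Applying $\Be$, we find that $\Be\circ c$ identifies $\pi_*\Be(Y)$ with $\colim_jP_j=C(M)$.
\end{proof}

\begin{theorem}\label{thm:motivic}
Let $S$ be a qcqs derived scheme with a complex point, and let $R$ be the algebra of Construction~\ref{ctr:R}.
\begin{enumerate}
\item The motivic spectrum $\Phi(R)\in\MS_S$ admits no $\MGL$-module structure.
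\item If $S$ is a noetherian scheme of finite dimension, then the Landweber spectrum of $R$ in $\SH(S)$ admits no $\MGL$-module structure.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Otherwise, $X=\Be(\Phi(R))$ would be a module over $\Be(\MGL)$, and $\MU_*X\simeq C(R)$ by Proposition~\ref{prop:betti}. This contradicts Theorem~\ref{thm:main}.

(ii) By \cite[Theorem 8.7]{NSO}, the spectrum in question is cellular and represents the homology theory $\MGL_{**}(-)\otimes_\L R$ on $\SH(S)$. The spectrum $\MGL$ is cellular as well, and cellular objects are lisse. The proof of Proposition~\ref{prop:betti} therefore applies in $\SH(S)$, and we conclude as in (i).
\end{proof}

\end{document}
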